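\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Mh}{\widehat{\mathfrak{M}}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Hex}{H_{\mathrm{ex}}}
\newcommand{\Hun}{H_{\mathrm{univ}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\kos}{\mathsf{c}}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\title{Super-exceptional embedding construction of the $\mathcal{N}=(2,0)$ M5:\\
one Lagrangian for all fluxes, and the loci on which it works}
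\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fiorenza, Sati and Schreiber trivialized the M5-brane cocycle on one super-exceptional locus, with 8 supercharges, by the Nambu-Goto Lagrangian plus the quadratic Perry-Schwarz Lagrangian. We exhibit a single $\mathrm{Spin}(10,1)$-invariant 6-form on super-exceptional spacetime which trivializes the cocycle on every M5-locus with 16 supercharges, for every value of the nonlinearly self-dual flux. After a choice of polarization it gives the full nonlinear Perry-Schwarz Lagrangian, including the Dirac-Born-Infeld square root. We also prove the converse: this form trivializes the cocycle on the locus generated by a space of spinors precisely if two quadratic section conditions hold, and with at least 16 supercharges the only solutions are the fluxed M5-branes, the M2-brane and the M-wave. The construction extends to an off-shell identity on curved 11d superspace. Finally, we show that one normal direction can be added to the locus, which recovers the earlier theorem as a special case, and that two cannot.
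\end{abstract}

\tableofcontents

\section{Introduction}

The Lagrangian of a super $p$-brane should be the trivialization of its Wess-Zumino cocycle along its super-embedding. This principle produces the actions of the M2-brane and of the D-branes, but it meets an obstacle in the chiral 2-form of the M5-brane \cite{HRS98}. Fiorenza, Sati and Schreiber \cite{FSS19} proposed to overcome the obstacle on \emph{super-exceptional spacetime}, the hidden supergroup of \cite{DF82}\cite{BAIPV04}. Their main result \cite[Cor.~7.4]{FSS19} is a trivialization on the ``$\half$M5'' locus. It leaves three problems, each raised in the outlook of that paper.

\medskip
\noindent{\bf First open problem: The nonlinear theory.}
The $\half$M5 locus has $\mathcal{N}=(1,0)$ supersymmetry, and the Lagrangian found there is quadratic in the flux. The M5-brane has $\mathcal{N}=(2,0)$ supersymmetry and a Lagrangian of Dirac-Born-Infeld (DBI) type \cite{PS97}\cite{APPS97}\cite{BLNPST97}. It was conjectured in \cite{FSS19} that the DBI corrections are related to the 5-index exceptional vielbein. The sequel \cite{FSS20} found a first-order correction of DBI form, still on the heterotic locus.

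\medskip
\noindent{\bf Second open problem: Necessity.}
The locus of \cite{FSS19} is chosen by hand. Which loci admit such a construction was left undetermined.

\medskip
\noindent{\bf Third open problem: Covariance.}
The Lagrangian of \cite{FSS19} is built from the isometry along a distinguished circle, in flat spacetime.

\medskip
\noindent{\bf The joint solution.}
Write $e^a$, $e_{ab}$, $e_{a_1\cdots a_5}$ for the bosonic exceptional vielbein, $\Hex$ for the decomposed 3-form, and $\Omega=G_7-\half \Hex\wedge G_4$ for the M5-brane cocycle. We consider the 6-form
\begin{equation}\label{Lintro}
\boxed{\;\LL\;=\;\tfrac{1}{6!}\,e_{a_1\cdots a_5}\,e^{a_1}\cdots e^{a_5}\;+\;\tfrac{1}{12}\,\Hex\wedge e_{ab}\,e^a e^b\;}
\end{equation}
It refers to no brane, circle or flux, and contains no square root. These all appear on restriction to the locus generated by a space $S$ of spinors, where the exceptional vielbein components along the brane become linear combinations of the $e^a$.

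\medskip
\noindent{\bf Outline of results.}
\begin{enumerate}[\bf(i)]
\item In \S\ref{Criterion} we prove that $\Omega=d\LL$ on the locus of $S$ if and only if $\Sym^2S$ satisfies two quadratic \emph{section conditions} (Theorem~\ref{thm:criterion}). This holds for every $S$ and every value of the parameter $s$ of super-exceptional geometry. Among Lagrangians built from the M-algebra and an abstract 3-form flux, $\LL$ is the only possible one.
\item In \S\ref{Loci} we solve these conditions for $\dim S\geq16$ (Theorem~\ref{thm:classification}). The solutions are the M5-branes with arbitrary nonlinearly self-dual flux, the M2-brane and the M-wave.
\item In \S\ref{DBI} we evaluate $\LL$ and obtain the nonlinear Perry-Schwarz Lagrangian to all orders (Theorem~\ref{thm:DBI}).
\item In \S\ref{Moving} we let the locus vary along a worldvolume in any on-shell 11d background, and compute $\Omega-d\LL$ exactly, with no worldvolume field equation assumed (Theorem~\ref{thm:moving}).
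\item In \S\ref{Normal} we add a normal direction (Theorem~\ref{thm:one}). The case of zero flux and 8 supercharges is \cite[Cor.~7.4]{FSS19}. With two normal directions, 16 supercharges and $s\neq-6$, the cocycle has no primitive at all (Theorem~\ref{thm:two}).
\end{enumerate}

\noindent{\bf Relation to earlier work.}
The M5-brane action and its $\kappa$-symmetry are due to \cite{APPS97}\cite{BLNPST97}, and the nonlinear self-duality of its flux to \cite{HS97}\cite{PS97}. The projector in Prop.~\ref{prop:normal} is that of Sorokin and Townsend \cite{ST97}. Solving for a Lagrangian by inverting the dimension-zero torsion is the method of Howe, Raetzel and Sezgin \cite{HRS98}. Sezgin and Sundell \cite{SS99} applied it to the on-shell M5-brane and found the action of \cite{CNS97} restricted to the self-dual fields; this is the scalar $k$ below. The section conditions are a tangential version of the quadratic $\half$-BPS conditions on brane charges \cite{OP99}\cite{West12}. We rederive these ingredients where their normalization matters. What we add is the universal form \eqref{Lintro}, the determination of the loci on which it trivializes the cocycle, the off-shell identity, and the two results on normal directions.

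\section{Super-exceptional M-geometry and its loci}\label{Geometry}

We fix conventions, recall super-exceptional spacetime following \cite{GSS24}, and define the loci and the Lagrangian.

\medskip
\noindent{\bf Spinors.}
Let $V=\R^{32}$ carry real matrices $\Gamma_a$ with $\{\Gamma_a,\Gamma_b\}=2\,\mathrm{diag}(-,+,\dots,+)_{ab}$, where $\Gamma_0$ is antisymmetric and the others are symmetric. Put $\overline\psi=\psi^T\Gamma_0$ and $\langle A\rangle=\psi^TA\psi$. The monomials $\Gamma_A$ with $0\in A\subset\{0,\dots,10\}$ form a basis of $\mathrm{End}(V)$. Such a monomial is symmetric exactly when $|A|\equiv2,3 \bmod 4$. We write $\partial_a$ for the basis of $\R^{10,1}$ and $e^a$ for the dual basis.

For $X\in\Sym^2V$ define a vector $P(X)$, a 2-form $Z(X)$ and a 5-form $Y(X)$, linearly in $X$, by
$$
P^a(\psi\psi)=\overline\psi\Gamma^a\psi,\qquad Z_{ab}(\psi\psi)=\overline\psi\Gamma_{ab}\psi,\qquad Y_{a_1\cdots a_5}(\psi\psi)=\overline\psi\Gamma_{a_1\cdots a_5}\psi .
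$$
Together they are linear coordinates on $\Sym^2V$. For spatial indices,
\begin{equation}\label{components}
\begin{gathered}
P^0=\langle1\rangle,\qquad P^k=\langle\Gamma_{0k}\rangle,\qquad Z_{0k}=-\langle\Gamma_k\rangle,\qquad Z_{kl}=\langle\Gamma_{0kl}\rangle,\\
Y_{12345}=\langle\Gamma_{012345}\rangle,\qquad Y_{0klmn}=-\langle\Gamma_{klmn}\rangle .
\end{gathered}
\end{equation}
In particular $P(\psi\psi)$ is future causal for $\psi\neq0$. Put $\Gamma(P)=P^a\Gamma_a$, $\Gamma(Z)=\half Z_{ab}\Gamma^{ab}$ and $\Gamma(Y)=\tfrac1{5!}Y_{a_1\cdots a_5}\Gamma^{a_1\cdots a_5}$. For $X=\psi\psi$ the standard Fierz identities \cite{DF82}\cite{GP03} are
\begin{equation}\label{Fierz}
\iota_PZ=0,\qquad \iota_PY=\half Z\wedge Z,\qquad \Gamma(P)-\Gamma(Z)+\Gamma(Y)=32\,\psi\overline\psi .
\end{equation}

\begin{defn}[Super-exceptional spacetime]
The Chevalley-Eilenberg algebra of the \emph{M-algebra} $\M$ is generated by an odd $V$-valued 1-form $\psi$ and an even $\Sym^2V$-valued 1-form $E$, with
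$$
d\psi=0,\qquad dE=\psi\psi .
$$
The exceptional vielbein is $e^a=P^a(E)$, $e_{ab}=Z_{ab}(E)$, $e_{a_1\cdots a_5}=Y_{a_1\cdots a_5}(E)$. For $s\neq0$, \emph{super-exceptional spacetime} $\Mh$ has a further odd $V$-valued 1-form $\eta$ with
\begin{equation}\label{deta}
d\eta=\lambda_s(E)\,\psi,\qquad \lambda_s=2\Big((1+s)\,\Gamma(P)-\Gamma(Z)+(1+\tfrac s6)\,\Gamma(Y)\Big).
\end{equation}
The differential preserves the \emph{weight}, where $\psi,E,\eta$ have weights $1,2,3$.
\end{defn}

Our $e_{ab}$ is minus that of \cite{GSS24}. We regard a constant form $\alpha$ on $\R^{10,1}$ as a polynomial in the generators $e^a$, so that $d\alpha=\iota_{P(\psi\psi)}\alpha$. The brane cochains $G_4=Z(\psi\psi)$ and $G_7=Y(\psi\psi)$ then satisfy $dG_4=0$ and $dG_7=\half G_4\wedge G_4$, by \eqref{Fierz}. We use the following result as given.

\begin{prop}[Decomposed 3-form \cite{DF82}\cite{BAIPV04}\cite{GSS24}]
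For each $s\neq0$ there is a $\mathrm{Spin}(10,1)$-invariant 3-form $\Hex\in\CE(\Mh)$ of weight 6 with $d\Hex=G_4$.
\end{prop}

Its coefficients will not be needed. We also use the abstract flux $\Hun$, a free generator of degree 3 and weight 6 with $d\Hun=G_4$. For any $H$ with $dH=G_4$, the \emph{M5-brane cocycle} is
$$
\Omega(H)=G_7-\half H\wedge G_4 .
$$
The cocycle of \cite{FSS19} is $-\Omega(\Hex)$, under $\mu_{\rm M2}=G_4$ and $\mu_{\rm M5}=-G_7$.

\begin{defn}[Super-exceptional loci]
Let $S\subset V$ be a nonzero linear subspace. Its \emph{shadow} is $W_S=P(\Sym^2S)\subset\R^{10,1}$.
\begin{enumerate}[\bf(i)]
\item $\M_S\subset\M$ is the subalgebra generated by $S$, on which $\psi\in S$ and $E\in\Sym^2S$. The \emph{locus} $\Mh_S\subset\Mh$ is its preimage, on which $\eta$ is unconstrained.
\item For a subspace $W'\supset W_S$, the \emph{wide locus} $\Mh_{S,W'}$ is the subalgebra on which only $\psi\in S$ and $P(E)\in W'$ are imposed.
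\end{enumerate}
\end{defn}

\begin{defn}[Super-exceptional Lagrangian]
Put
$$
K_3=\tfrac1{3!}\,e_{ab}\,e^ae^b,\qquad K_6=\tfrac1{6!}\,e_{a_1\cdots a_5}\,e^{a_1}\cdots e^{a_5},\qquad \LL(H)=K_6+\half H\wedge K_3 .
$$
\end{defn}

Thus \eqref{Lintro} is $\LL(\Hex)$. The Leibniz rule gives
\begin{equation}\label{basic}
\Omega(H)-d\LL(H)=D_7-\half H\wedge D_4,\qquad
\begin{aligned}D_4&:=G_4-dK_3,\\ D_7&:=G_7-\half K_3\wedge G_4-dK_6 .\end{aligned}
\end{equation}

\section{Trivialization from the section conditions}\label{Criterion}

We characterize the loci on which \eqref{basic} vanishes (Theorem~\ref{thm:criterion} below). Fix $S$, and put $W=W_S$ and $U=(\Sym^2S)^*$.

The elements of $\CE(\M_S)$ that are quadratic in $\psi$ form the spaces $U\otimes\wedge^jU$. Let $\kos:U\otimes\wedge^jU\to\wedge^{j+1}U$ be the map which replaces $\psi\psi$ by $E$, written on the left. Then
\begin{equation}\label{koszul}
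\kos\circ d=j+1\ \text{ on }\wedge^{j+1}U,\qquad \kos\,G_4=3K_3,\qquad \kos\,G_7=6K_6,\qquad \kos(G_4\wedge K_3)=3K_3\wedge K_3=0 .
\end{equation}
In particular $\kos D_4=0$.

\begin{defn}[Section conditions]
$S$ satisfies the \emph{section conditions} if, for all $X\in\Sym^2S$,
\begin{equation}\label{SC}
\iota_{P(X)}Z(X)\big|_W=0,\qquad \Big(\iota_{P(X)}Y(X)-\half Z(X)\wedge Z(X)\Big)\Big|_W=0 .
\end{equation}
\end{defn}

By \eqref{Fierz} these always hold for $X$ of rank one. The condition is that they hold on the linear span.

\begin{lemma}[Flux and volume form of a locus]\label{lem:flux}
The following are equivalent:
\begin{enumerate}[\bf(i)]
\item $S$ satisfies the section conditions.
\item There are $H_S\in\wedge^3W^*$ and $K_S\in\wedge^6W^*$ such that, for all $X\in\Sym^2S$ and $P=P(X)$,
\begin{equation}\label{linear}
Z(X)|_W=\iota_PH_S,\qquad Y(X)|_W=\iota_PK_S+\half H_S\wedge\iota_PH_S .
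\end{equation}
\item $D_4=D_7=0$ on $\M_S$.
\end{enumerate}
In that case $H_S$ and $K_S$ are unique, and $K_3=H_S$, $K_6=K_S$ on $\M_S$.
\end{lemma}
\begin{proof}
(i)$\Rightarrow$(ii). The trilinear form $Z(X)\big(P(X'),P(X'')\big)$ on $\Sym^2S$ is antisymmetric in its last two arguments, and by \eqref{SC} it vanishes for $X=X'$. So it is totally antisymmetric. It therefore vanishes when any argument lies in $\ker P$, and descends to a unique 3-form $H_S$ on $W$. The 5-form $Y(X)|_W-\half H_S\wedge\iota_PH_S$ is linear in $X$, and is killed by $\iota_{P(X)}$ by the second condition. The same argument gives $K_S$.

(ii)$\Rightarrow$(iii). On $\M_S$ the 1-form $P(E)$ takes values in $W$, so \eqref{linear} reads $G_4=dH_S$ and $G_7=dK_S+\half H_S\wedge G_4$. Applying $\kos$ gives $K_3=H_S$ and then $K_6=K_S$.

(iii)$\Rightarrow$(i). Pulled back along $P:\Sym^2S\to W$, the two equations say that $Z(X)=\iota_XK_3$ and $Y(X)=\iota_XK_6+\half K_3\wedge\iota_XK_3$. Contract both with $X$.
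\end{proof}

Since $\Hex$ is a polynomial in 1-forms, it could a priori annihilate $D_4$ in \eqref{basic}. The next lemma rules this out. We write $\mathbb{S}_\mu$ for the Schur functor of a partition $\mu$.

\begin{lemma}[No zero divisors]\label{lem:zero}
Let $\ell\in S^*\otimes U$ and $D\in U\otimes\wedge^2U$ be nonzero closed elements of $\CE(\M_S)$, with $\kos D=0$. Then $\ell\wedge D\neq0$.
\end{lemma}
\begin{proof}
Complexify. The closed $\ell$ form the kernel of $S^*\otimes\Sym^2S^*\to\Sym^3S^*$, which is $\mathbb{S}_{(2,1)}S^*$. By \eqref{koszul}, the closed $D$ with $\kos D=0$ represent the cohomology of $\CE(\M_S)$ in degree 4 and weight 6.

Now $\CE(\M_S)$ is the Koszul complex of $\Sym(S^*)$ over $\Sym(U)$. By \cite{JPW81}\cite{RR00} its homology is the sum of the $\mathbb{S}_\mu S^*$ over self-conjugate partitions $\mu$, each occurring once, in weight $|\mu|$. The only self-conjugate partition of 6 is $(3,2,1)$. So the $D$ lie in the irreducible module $\mathbb{S}_{(3,2,1)}S^*$, and we may assume $\dim S\geq3$.

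The pairs $([\ell],[D])$ with $\ell\wedge D=0$ form a closed $\mathrm{GL}(S)$-stable subset of a product of two projective spaces. If it is nonempty, Borel's fixed point theorem shows that it contains the pair of highest weight lines. These are spanned by
$$
\ell_0=\psi^1E^{12}-\psi^2E^{11},\qquad D_0=\sum_{i,j,k\leq3}\ \sum_{l,m\leq2}\epsilon_{ijk}\,\epsilon_{lm}\,\psi^i\psi^l\,E^{jm}E^{k1}.
$$
Indeed, both are closed because the $\psi^i$ commute, $\kos D_0=0$ because the $E^{ij}$ anticommute, and their weights are $(2,1)$ and $(3,2,1)$. But the coefficient of $(\psi^1)^3$ in $\ell_0\wedge D_0$ is $\pm E^{12}E^{22}E^{13}\neq0$.
\end{proof}

\begin{theorem}[Trivialization criterion]\label{thm:criterion}
For every nonzero $S\subset V$ and every $s\neq0$, the following are equivalent:
\begin{enumerate}[\bf(a)]
\item $\Omega(\Hun)$ is exact in $\CE(\M_S)[\Hun]$.
\item $\Omega(\Hex)=d\LL(\Hex)$ on the super-exceptional locus $\Mh_S$.
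\item $S$ satisfies the section conditions.
\end{enumerate}
In {\bf (a)}, the only primitive of weight 12 is $\LL(\Hun)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:flux} and \eqref{basic}, (c) implies (a) and (b).

Assume (a). Since $\Omega$ has weight 12, it has a primitive of weight 12. Any 6-form of that weight is $A+\Hun\wedge B$ with $A\in\wedge^6U$ and $B\in\wedge^3U$. Comparing coefficients of $\Hun$ gives
$$
dB=\half G_4,\qquad dA=G_7-G_4\wedge B .
$$
Applying $\kos$ gives $B=\half K_3$ and then $A=K_6$. This proves uniqueness, and also $D_4=D_7=0$, which is (c).

Assume (b). By weight, $\Hex=H^{\rm cub}+\ell_\alpha\wedge\eta^\alpha$ on $\Mh_S$, with $H^{\rm cub}\in\wedge^3U$ and $\ell_\alpha\in S^*\otimes U$. The terms linear in $\eta$ of $d\Hex=G_4$ say that each $\ell_\alpha$ is closed. Those of \eqref{basic} say that $\ell_\alpha\wedge D_4=0$. If some $\ell_\alpha\neq0$, then $D_4=0$ by Lemma~\ref{lem:zero}. If all $\ell_\alpha$ vanish, then $dH^{\rm cub}=G_4$, so $H^{\rm cub}=K_3$ by \eqref{koszul}, and again $D_4=0$. Now \eqref{basic} gives $D_7=0$, hence (c).
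\end{proof}

\section{Super-exceptional M5-loci}\label{Loci}

We show that all M5-loci satisfy the section conditions, compute their flux (Prop.~\ref{prop:normal} below), and prove that there are essentially no other solutions with at least 16 supercharges (Theorem~\ref{thm:classification} below).

\begin{defn}[M5-locus]
A subspace $S\subset V$ is an \emph{M5-locus} if $\dim S=16$ and $W_S$ is a Lorentzian 6-plane.
\end{defn}

Let $\Gamma_S$ be the symmetric involution whose $+1$-eigenspace is $S$. We repeatedly use the following observation. Suppose that $\dim S\geq16$ and that $\langle A\rangle$ vanishes on $S$, for a symmetric involution $A$. Then $AS\subset S^\perp$, so
\begin{equation}\label{anti}
\dim S=16\qquad\text{and}\qquad A\,\Gamma_S=-\Gamma_S\,A .
\end{equation}
Conversely, \eqref{anti} implies that $\langle A\rangle$ vanishes on $S$.

\begin{lemma}[R-symmetry implies the section conditions]\label{lem:R}
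If $\dim S=16$ and $W_S$ lies in a Lorentzian 6-plane $W$, then $S$ is invariant under the group $\mathrm{Spin}(5)$ of normal rotations, and satisfies the section conditions.
\end{lemma}
\begin{proof}
Take $W=\mathrm{span}(\partial_0,\dots,\partial_5)$. By \eqref{components} and \eqref{anti}, $\Gamma_S$ anticommutes with $\Gamma_{0i}$ for $i\geq6$, so it commutes with all $\Gamma_{ij}$ for $i,j\geq6$. As a module over $\mathrm{Spin}(5)=\mathrm{Sp}(2)$, the space $V$ is four copies of $\mathbb{H}^2$. Hence $S\simeq\mathrm{Mat}_2(\mathbb{H})$, with $\mathrm{Sp}(2)$ acting from the left. The invariant quadratic forms on $S$ are the components of $\psi^\dagger\psi\in\mathrm{Herm}_2(\mathbb{H})$. Let $\pi:\Sym^2S\to\mathrm{Herm}_2(\mathbb{H})$ be the linear extension of $\psi\psi\mapsto\psi^\dagger\psi$.

The quantities $P(X)\in W$, $Z(X)|_W$ and $Y(X)|_W$ are $\mathrm{Spin}(5)$-invariant, hence linear functions of $\pi(X)$. So the left hand sides of \eqref{SC} are polynomials in $\pi(X)$. By \eqref{Fierz} they vanish at every $\psi^\dagger\psi$. These fill the positive cone, which has nonempty interior, so the polynomials vanish identically.
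\end{proof}

Put $\Gamma_*=\Gamma_{012345}$, $\gamma_1=\Gamma_{012}$, $\gamma_2=\Gamma_{034}$ and $\vol=e^{012345}$. The involution in the next statement is the one found in \cite{ST97}.

\begin{prop}[Normal form of M5-loci]\label{prop:normal}
Let $S$ be an M5-locus. Its shadow $W$ has an orientation with the following property. In every oriented orthonormal frame of $W$ with $\partial_0$ future-pointing, after a rotation of $\partial_1,\dots,\partial_5$,
\begin{equation}\label{projector}
T\,\Gamma_S=\Gamma_*+h_1\gamma_1+h_2\gamma_2+h_1h_2\,\Gamma_{05},\qquad T=\sqrt{(1+h_1^2)(1+h_2^2)},
\end{equation}
for some $h_1,h_2\in\R$. Conversely, every pair $(h_1,h_2)$ defines an M5-locus. With $f_j=\partial T/\partial h_j$,
\begin{equation}\label{HK}
\begin{aligned}
H_S&=f_1\,e^{012}+f_2\,e^{034}-h_2\,e^{125}-h_1\,e^{345},\\
K_S&=k\,\vol,\qquad k=T-\half(h_1f_1+h_2f_2).
\end{aligned}
\end{equation}
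\end{prop}
\begin{proof}
\emph{The involution.} A monomial $\Gamma_A$ with $0\in A$ anticommutes with $\Gamma_{0i}$ exactly when $i\notin A$. Hence $\Gamma_S$ is a combination of the symmetric $\Gamma_A$ with $0\in A\subset\{0,\dots,5\}$, which have $|A|=2,3,6$. After a rotation,
$$
\Gamma_S=t\,\Gamma_*+\beta_1\gamma_1+\beta_2\gamma_2+\textstyle\sum_{l=1}^5q_l\,\Gamma_{0l}.
$$
We have $\gamma_1\gamma_2=-\Gamma_{1234}$ and $\Gamma_*\Gamma_{05}=\Gamma_{1234}$. So the non-scalar terms of $\Gamma_S^2=1$ give
$$
tq_5=\beta_1\beta_2,\qquad tq_l=0\ \ (l\leq4),\qquad \beta_1q_1=\beta_1q_2=\beta_2q_3=\beta_2q_4=0 .
$$
If $t=0$, a further rotation gives $\Gamma_S=\beta_1\gamma_1+q_5\Gamma_{05}$. This anticommutes with $\Gamma_{03}$, so $P^3$ vanishes on $S$, contradicting $W_S=W$. Thus $t\neq0$ in every frame. By continuity its sign depends only on the orientation, which we choose so that $t>0$. This gives \eqref{projector}, with $h_j=\beta_j/t$ and $T=1/t$.

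\emph{The converse.} For any $h_j=\tan\alpha_j$ with $|\alpha_j|<\pi/2$, formula \eqref{projector} defines a traceless symmetric involution which anticommutes with $\Gamma_{0i}$ for $i\geq6$. So $\dim S=16$ and $W_S\subset W$. On the eigenspace $\Gamma_{1234}=\sigma=\pm1$ we have $\gamma_2=-\sigma\gamma_1$ and $\Gamma_{05}=\sigma\Gamma_*$, whence
$$
\Gamma_S=\cos\varphi_\sigma\,\Gamma_*+\sin\varphi_\sigma\,\gamma_1,\qquad \varphi_\sigma=\alpha_1-\sigma\alpha_2 .
$$
Since $\Gamma_*$ and $\gamma_1$ anticommute, this eigenspace meets $S$, and a unit spinor in the intersection has
\begin{equation}\label{sector}
P=\partial_0+\sigma\cos\varphi_\sigma\,\partial_5,\qquad Z_{12}=\sin\varphi_\sigma,\qquad Y_{12345}=\cos\varphi_\sigma .
\end{equation}
The two vectors $P$ are independent, as $\cos\varphi_++\cos\varphi_-=2\cos\alpha_1\cos\alpha_2>0$. Moreover $\Gamma_{01}$ and $\Gamma_{03}$ do not anticommute with $\Gamma_S$, so $P^1$ and $P^3$ do not vanish on $S$. As $S$ is invariant under rotations in the $12$- and $34$-planes, $W_S=W$.

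\emph{The flux.} By Lemmas~\ref{lem:R} and~\ref{lem:flux}, $H_S$ exists and is invariant under those rotations. So it has only the four components shown in \eqref{HK}. Inserting \eqref{sector} into \eqref{linear} gives
$$
\sin\varphi_\sigma=H_{012}+\sigma\cos\varphi_\sigma\,H_{125}\qquad(\sigma=\pm1).
$$
The solution is $H_{125}=-\tan\alpha_2=-h_2$ and $H_{012}=\sin\alpha_1/\cos\alpha_2=f_1$. Exchanging the two planes gives the other two components.

\emph{The volume form.} For any $P\in W$,
\begin{equation}\label{HiH}
\half\big(H_S\wedge\iota_PH_S\big)_{12345}=-\half(h_1f_1+h_2f_2)\,P^0+h_1h_2\,P^5 .
\end{equation}
So the $12345$-component of \eqref{linear} gives $k=\half(h_1f_1+h_2f_2)+(1-\sigma h_1h_2)\cos\varphi_\sigma$. Here $h_jf_j=T\sin^2\alpha_j$, and
$$
(1-\sigma h_1h_2)\cos\varphi_\sigma=(1-h_1^2h_2^2)/T=T\,(1-\sin^2\alpha_1-\sin^2\alpha_2).
$$
This yields the stated value of $k$.
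\end{proof}

\begin{remark}[Nonlinear self-duality]\label{rem:sd}
Formula \eqref{projector} is $\mathrm{SO}(5)$-equivariant in the 2-form $h=h_1e^{12}+h_2e^{34}$. So the M5-loci with a given oriented shadow form an analytic manifold, parametrized by $h\in\wedge^2\R^5$. Equation \eqref{HK} says that the electric part of $H_S$ is the gradient of $T$ with respect to its magnetic part. This is the nonlinear self-duality equation of the M5-brane, in Hamiltonian form. One also finds
$$
k=\half\Big(\frac{\cos\alpha_1}{\cos\alpha_2}+\frac{\cos\alpha_2}{\cos\alpha_1}\Big)=\sqrt{1+\tfrac1{24}(H_S)_{abc}(H_S)^{abc}},
$$
which agrees with \cite[(40)]{SS99}.
\end{remark}

We now prove the main statement.

\begin{theorem}[Super-exceptional embedding construction of the M5, and its necessity]\label{thm:classification}
Let $s\neq0$ and $\dim S\geq16$. Then $\Omega(\Hex)=d\LL(\Hex)$ on $\Mh_S$ if and only if $S$ is one of the following:
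\begin{enumerate}[\bf(i)]
\item an M5-locus, with arbitrary flux;
\item an M2-locus, that is, a Lorentz transform of $\{\Gamma_{012}\psi=\psi\}$;
\item an M-wave locus, that is, a Lorentz transform of $\{\Gamma_{01}\psi=\psi\}$.
\end{enumerate}
In case {\bf(i)}, the Lagrangian restricts to
\begin{equation}\label{LonS}
\LL(\Hex)=k\,\vol+\half\Hex\wedge H_S .
\end{equation}
\end{theorem}
\begin{proof}
In all three cases the shadow lies in a Lorentzian 6-plane. So sufficiency and \eqref{LonS} follow from Lemma~\ref{lem:R}, Lemma~\ref{lem:flux} and Theorem~\ref{thm:criterion}. For necessity, the same theorem lets us assume \eqref{linear}.

\emph{Step 1: a rest frame.} Let $X_0=\sum_j\psi_j\psi_j$, summed over a basis of $S$. The vector $P(X_0)$ is a sum of future causal vectors. If it is null, all summands are proportional to $\partial_0+\partial_1$ in some frame. Then $\Gamma_{01}\psi_j=\psi_j$ for all $j$, which is case (iii).

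Otherwise, rescale and choose a frame with $P(X_0)=\partial_0$ and $W_S=\mathrm{span}(\partial_0,\dots,\partial_p)$, in which
$$
F:=\iota_{\partial_0}H_S=Z(X_0)|_{W_S}=\textstyle\sum_r F_r\,e^{2r-1}\wedge e^{2r}.
$$
Put $\gamma_r=\Gamma_{0,2r-1,2r}$. These are commuting symmetric involutions, and $F_r=\sum_j\psi_j^T\gamma_r\psi_j$ while $\sum_j|\psi_j|^2=1$. Hence $|F_r|\leq1$. If $|F_r|=1$ for some $r$, then $S$ lies in an eigenspace of $\gamma_r$, which is case (ii). So assume that all $|F_r|<1$.

\emph{Step 2: removing the flux.} By \eqref{linear}, $Z_{0b}=F_{bc}P^c$ on $S$ for $1\leq b\leq p$, and $P^i=0$ on $S$ for $i>p$. By \eqref{components}, the quadratic forms of the following matrices therefore vanish on $S$:
$$
\Gamma_b\,(1-F_r\gamma_r)\ \ \ (b=2r-1,2r),\qquad \Gamma_p\ \ \ (\text{if $p$ is odd}),\qquad \Gamma_{0i}\ \ \ (i>p).
$$
Let $g=\prod_r(1-F_r\gamma_r)^{1/2}$, a positive symmetric matrix. Each of the matrices $\Gamma_b$ and $\Gamma_{0i}$ anticommutes with $\gamma_r$, except that $\Gamma_{2r-1}$ and $\Gamma_{2r}$ commute with it. If $A$ anticommutes with $\gamma_r$, then
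$$
(1-F_r\gamma_r)^{1/2}\,A\,(1-F_r\gamma_r)^{1/2}=(1-F_r^2)^{1/2}A .
$$
Hence the displayed matrices are positive multiples of $g\Gamma_bg$ and $g\Gamma_{0i}g$. By \eqref{anti}, $\dim S=16$, and $\Gamma_{gS}$ anticommutes with $\Gamma_1,\dots,\Gamma_p$ and with $\Gamma_{0i}$ for $i>p$.

\emph{Step 3: the possible dimensions.} Expand $\Gamma_{gS}$ in the monomials $\Gamma_A$ with $0\in A$. Anticommutation with the $\Gamma_{0i}$ forces $A\subset\{0,\dots,p\}$. Anticommutation with the $\Gamma_b$ then forces either $A=\{0\}$, or $A=\{0,\dots,p\}$ with $p$ odd. Since $\Gamma_{gS}$ is symmetric, it equals $\pm\Gamma_{0\cdots p}$ with $p\in\{1,5,9\}$. For $p=1$ we have $g=1$, so $S$ is a wave locus. For $p=5$ we are in case (i).

\emph{Step 4: excluding $p=9$.} Let $\psi_\pm$ be the components of $\psi$ in the eigenspaces of $\Gamma_{10}$, and let $S_\pm$ be the projections of $S$. The quadratic forms on each eigenspace are spanned by the 10 components $P^a(\psi_\pm\psi_\pm)$ with $a\leq9$ and the 126 components of $Y(\psi_\pm\psi_\pm)|_{W_S}$. The latter are the self-dual and anti-self-dual parts of $Y(\psi\psi)|_{W_S}$. By \eqref{linear} they are, on $S$, linear functions of the 10 components of $P(\psi\psi)$. So the quadratic forms on $S_\pm$ span a space of dimension at most 20, which gives $\dim S_\pm\leq5$. This contradicts $\dim S=16$.
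\end{proof}

The values $p=1,5,9$ in Step 3 are familiar from the boundary conditions of open supermembranes \cite{EMM97}. Absorbing a flux by conjugating the projector is a device of \cite{BKOP97}.

\section{Nonlinear Perry-Schwarz Lagrangian}\label{DBI}

We show that \eqref{LonS} is the kinetic Lagrangian of the M5-brane. A direction on the worldvolume enters only now, to select the locus that belongs to a given flux.

Let $W$ be an oriented Lorentzian 6-plane and let $u\in W^*$ be non-null. We write $\iota_u$ for contraction with the dual vector. For an arbitrary $H\in\wedge^3W^*$, put
$$
\LL^{\rm PS}_u(H)=\frac1{2u^2}\,u\wedge\iota_uH\wedge H,\qquad \widetilde H=\frac{\iota_u{*H}}{\sqrt{-u^2}} .
$$
We regard $\widetilde H$ as an endomorphism of $W$. It is imaginary for spacelike $u$, as in \cite{APPS97}\cite{BLNPST97}.

\begin{defn}[Polarization]
An M5-locus $S$ with oriented shadow $W$ is \emph{$u$-adapted to $H$} if $u\wedge(H-H_S)=0$.
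\end{defn}

\begin{theorem}[DBI Lagrangian from the exceptional vielbein]\label{thm:DBI}
If $u$ is timelike, every $H$ has exactly one $u$-adapted M5-locus $S$, and
\begin{equation}\label{PST}
K_S+\half H\wedge H_S\;=\;\sqrt{\det(1+\widetilde H)}\;\vol\;+\;\LL^{\rm PS}_u(H).
\end{equation}
If $u$ is spacelike, the same holds for $H$ and $H_S$ in a neighbourhood of zero.
\end{theorem}
\begin{proof}
For $u=e^0$, adaptedness prescribes the magnetic part of $H_S$. By \eqref{HK} this is $-{*_5h}$, so existence and uniqueness follow from Remark~\ref{rem:sd}. For spacelike $u$, note that to first order $H_S=e^0\wedge h-{*_5h}$, which runs through a 10-dimensional eigenspace of $*$. The map $u\wedge(-)$ is an isomorphism from this eigenspace onto $u\wedge\wedge^3W^*$, so the inverse function theorem applies.

Write $H=H_S+u\wedge\rho$ with $\iota_u\rho=0$. Then
$$
\LL^{\rm PS}_u(H)=\LL^{\rm PS}_u(H_S)+\half\,u\wedge\rho\wedge H_S=\LL^{\rm PS}_u(H_S)+\half H\wedge H_S .
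$$
Also $\widetilde H=\widetilde H_S$, since $\widetilde H$ depends only on $u\wedge H$. So \eqref{PST} is equivalent to
\begin{equation}\label{PST2}
K_S-\LL^{\rm PS}_u(H_S)=\sqrt{\det(1+\widetilde H_S)}\;\vol .
\end{equation}
For timelike $u$, use Prop.~\ref{prop:normal} in a frame with $u\propto e^0$. There $\LL^{\rm PS}_u(H_S)=-\half(h_1f_1+h_2f_2)\,\vol$ and $\det(1+\widetilde H_S)=T^2$. So \eqref{PST2} is the formula for $k$ in \eqref{HK}.

For fixed $S$, the square of \eqref{PST2} is an identity between rational functions of $u$. It holds on an open set, hence for all non-null $u$. Near $H_S=0$ the sign of the root is fixed by continuity.
\end{proof}

For $u=da$, the right hand side of \eqref{PST} is the kinetic Lagrangian of \cite{BLNPST97}, up to overall sign and the choice of orientation; compare \cite[(23)]{ST97}. For $u$ along a spacelike circle it is that of \cite{APPS97}.

\begin{remark}[The role of the 5-index vielbein]
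The term $K_6$ restricts to $k\,\vol$, where $k=1+\tfrac18(h_1^2-h_2^2)^2+\cdots$. So the 5-index vielbein supplies the Nambu-Goto term and corrections from quartic order on, and together with $K_3$ it sums to the DBI root. This confirms the relation conjectured in \cite[\S8]{FSS19}, by a different mechanism from the one suggested there: the 5-index field enters through its own term in $\LL$, rather than through $\Hex$.
\end{remark}

\section{Moving loci in curved backgrounds}\label{Moving}

On $\Mh_S$ the form $H_S$ is constant. We now treat the loci as moving frames, so that $S$ becomes an auxiliary worldvolume field. This requires the failure of \eqref{linear} for spinors outside $S$.

Let $S$ be an M5-locus with shadow $W$. For $X\in\Sym^2V$, let $P$ be the orthogonal projection of $P(X)$ to $W$, and put
$$
Q_S(X)=Y(X)|_W-H_S\wedge Z(X)|_W+\half H_S\wedge\iota_PH_S-\iota_PK_S\ \in\ \wedge^5W^* .
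$$
We extend forms on $W$ to $\R^{10,1}$ by orthogonal projection.

\begin{lemma}[The defect vanishes to second order]\label{lem:Q}
Let $\varepsilon\in S$.
\begin{enumerate}[\bf(i)]
\item $Q_S(\varepsilon\chi)=0$ for all $\chi\in V$.
\item Along any curve of M5-loci with shadow $W$, we have $\delta K_S=-\half H_S\wedge\delta H_S$.
\item For $n\perp W$, we have $\iota_n\big(Y(\varepsilon\varepsilon)-H_S\wedge Z(\varepsilon\varepsilon)\big)\big|_W=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In the frame of Prop.~\ref{prop:normal}, equations \eqref{components}, \eqref{HK} and \eqref{HiH} give
$$
Q_S(\varepsilon\chi)_{12345}=\chi^T\big(\Gamma_*+h_1\gamma_1+h_2\gamma_2+h_1h_2\Gamma_{05}-T\big)\varepsilon=T\,\chi^T(\Gamma_S-1)\,\varepsilon=0 .
$$
The time direction was arbitrary, so $u\wedge Q_S(\varepsilon\chi)=0$ for all timelike $u$. These span $W^*$, which proves the claim.

(ii) Differentiate $Q_S(\varepsilon\varepsilon)=0$ along the curve, with $\varepsilon$ moving in $S$. By (i) the variation of $\varepsilon$ does not contribute. Using $Z|_W=\iota_PH_S$, what remains is
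$$
0=-\half\,\delta H_S\wedge\iota_PH_S+\half H_S\wedge\iota_P\delta H_S-\iota_P\delta K_S=-\iota_P\big(\half H_S\wedge\delta H_S+\delta K_S\big).
$$
As $P\neq0$ for $\varepsilon\neq0$, and the bracket is a top form on $W$, the bracket vanishes.

(iii) Apply (i) with $\chi=\Gamma_b\Gamma(n)\varepsilon$ for $b\leq5$. Then $\varepsilon\chi$ is the infinitesimal rotation of $\varepsilon\varepsilon$ in the plane of $\partial_b$ and $n$. Up to one common nonzero factor, $Y(\varepsilon\chi)|_W$ and $Z(\varepsilon\chi)|_W$ are therefore $e^b\wedge\iota_nY(\varepsilon\varepsilon)|_W$ and $e^b\wedge\iota_nZ(\varepsilon\varepsilon)|_W$. The projection of $P(\varepsilon\chi)$ is zero, because $P(\varepsilon\varepsilon)\perp n$. So the 4-form in (iii) is killed by every $e^b\wedge(-)$, and hence vanishes.
\end{proof}

Let $\mathcal{X}$ be a solution of 11d supergravity in superspace \cite{DF82}\cite{BH80}. Thus it carries a coframe $(e,\psi)$ and a Lorentz connection with torsion $De^a=P^a(\psi\psi)$. It also carries forms
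$$
G_4=Z(\psi\psi)+\tfrac1{4!}G_{a_1\cdots a_4}e^{a_1}\cdots e^{a_4},\qquad G_7=Y(\psi\psi)+\tfrac1{7!}G_{a_1\cdots a_7}e^{a_1}\cdots e^{a_7},
$$
with $dG_4=0$ and $dG_7=\half G_4\wedge G_4$.

\begin{theorem}[Off-shell embedding identity]\label{thm:moving}
Let $\Sigma\to\mathcal{X}$ be a map of supermanifolds, with a Lorentz frame along it in which $e^6,\dots,e^{10}$ pull back to zero. Let $H$ be any 3-form on $\Sigma$ with $dH=G_4$, and let $S$ be any smooth field of M5-loci with oriented shadow $W=\mathrm{span}(\partial_0,\dots,\partial_5)$. Put
$$
\LL_S=K_S+\half H\wedge H_S,\qquad R=H-H_S .
$$
Then
\begin{equation}\label{offshell}
\Omega(H)-d\LL_S\;=\;Q_S(\psi\psi)-\half R\wedge dR .
\end{equation}
\end{theorem}
\begin{proof}
Using only $dH=G_4$, the Leibniz rule gives
\begin{equation}\label{leibniz}
\Omega(H)-d\LL_S=\Big[G_7-H_S\wedge G_4+\half H_S\wedge dH_S-dK_S\Big]-\half R\wedge dR .
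\end{equation}
The bosonic fluxes drop out of the bracket, since they multiply seven of the six forms $e^0,\dots,e^5$.

The manifold of M5-loci with oriented shadow $W$ is Lorentz invariant. So the covariant derivative of $S$ is a 1-form $\theta^A\delta_A$ with values in its tangent space. With $P=P(\psi\psi)$, the torsion constraint gives
$$
dH_S=\iota_PH_S+\theta^A\wedge\delta_AH_S,\qquad dK_S=\iota_PK_S+\theta^A\wedge\delta_AK_S .
$$
Hence the bracket equals $Q_S(\psi\psi)-\theta^A\wedge\big(\half H_S\wedge\delta_AH_S+\delta_AK_S\big)$. The last term vanishes by Lemma~\ref{lem:Q}\,(ii).
\end{proof}

\begin{cor}[Trivialization without self-duality]
Suppose in addition that $\psi$ is $S$-valued modulo the $e^a$, and that $R=da\wedge\rho$ for some function $a$ and 2-form $\rho$. Then $\Omega(H)=d\LL_S$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:Q}\,(i), $Q_S(\psi\psi)$ depends only on $\psi$ modulo $S$. So it contains seven of the six $e^a$, and vanishes. Both $R$ and $dR$ are divisible by $da$, so $R\wedge dR=0$.
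\end{proof}

The case $R=0$ is the on-shell statement of \cite{SS99}.

\begin{remark}[$\kappa$-symmetry]
The known $\kappa$-symmetry of the action \cite{APPS97}\cite{BLNPST97} follows at once. Take a family of 6-dimensional worldvolume configurations, with parameter $\tau$. Fix a function $a$ on the worldvolume, and let $S$ be $da$-adapted to $H$ at each point. A $\kappa$-variation has $\iota_\tau e^a=0$, $\iota_\tau H=0$ and $\iota_\tau\psi\in S$. Then $R$ is divisible by $da$ on the whole family, and $\iota_\tau Q_S(\psi\psi)=0$. So \eqref{offshell} gives $\iota_\tau(\Omega-d\LL_S)=0$. By Theorem~\ref{thm:DBI}, this is the invariance of the kinetic term minus the Wess-Zumino term, up to a boundary term.
\end{remark}

\section{Normal directions}\label{Normal}

The locus of \cite{FSS19} has one direction normal to the brane, and leaves most exceptional directions unconstrained. We show that the present construction has such a thickening (Theorem~\ref{thm:one} below), and that a second normal direction is obstructed (Theorem~\ref{thm:two} below). In this section $\Omega=\Omega(\Hex)$.

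We say that $v\in\R^{10,1}$ \emph{lifts on} $S'\subset V$ if there is $X_v\in\Sym^2V$ with $P(X_v)=v$ and $\lambda_s(X_v)S'=0$. Contraction with $X_v$ is then a derivation $\iota_v$ which anticommutes with $d$ on every wide locus $\Mh_{S',W'}$ with $v\in W'$. Part (ii) of the next lemma is \cite[Prop.~4.4]{FSS19}.

\begin{lemma}[Lifts of translations]\label{lem:lift}
\begin{enumerate}[\bf(i)]
\item If $s=-1$, every $v$ lifts on $V$.
\item Let $s\neq-6$, and let $J$ be an oriented spacelike 4-plane whose Clifford volume element $\Gamma_J$ is the identity on $S'$. Then every $v\perp J$ lifts on $S'$, and $X_v$ depends linearly and $\mathrm{Spin}(6,1)$-equivariantly on $v\in J^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $Z(X_v)=0$. In (i) take $Y(X_v)=0$, and in (ii) take $\Gamma(Y(X_v))=-\tfrac{6(1+s)}{6+s}\,\Gamma(v)\Gamma_J$. Insert these into \eqref{deta}.
\end{proof}

\begin{theorem}[One normal direction]\label{thm:one}
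Let $S$ be any M5-locus with shadow $W$, and let $n$ be a unit normal vector which lifts on a subspace $S'\subset S$. Write $e^n$ for the dual 1-form. Then on the wide locus $\Mh_{S',\,W\oplus\R n}$,
\begin{equation}\label{thick}
\Omega=d\Big(K_S+\half\Hex\wedge H_S-\half\,e^n\wedge\iota_n\Hex\wedge(\Hex-H_S)\Big).
\end{equation}
This applies to all 16 supercharges if $s=-1$. For every $s\neq-6$ it applies to the 8 supercharges $S'=S\cap\{\Gamma_J\psi=\psi\}$, where $J=(W\oplus\R n)^\perp$.
\end{theorem}
\begin{proof}
Apply \eqref{leibniz} with $H=\Hex$ and constant $S$. The bracket is
$$
Q_S(\psi\psi)+e^n\wedge\iota_n\big(Y(\psi\psi)-H_S\wedge Z(\psi\psi)\big)\big|_W,
$$
which vanishes by Lemma~\ref{lem:Q}\,(i) and (iii). Next, $de^n=0$ because $W_{S'}\subset W$. By \eqref{linear}, $dR=G_4-dH_S$ is divisible by $e^n$. Hence
$$
dR=e^n\wedge\iota_ndR=d(e^n\wedge\iota_nR),\qquad e^n\wedge dR=0 .
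$$
It follows that $R\wedge dR=d(e^n\wedge\iota_nR\wedge R)$. Since $\iota_nH_S=0$, this gives \eqref{thick}. The two cases are those of Lemma~\ref{lem:lift}; the $\mathrm{Spin}(5)$-invariance of $S$ shows that $\dim S'=8$ in the second.
\end{proof}

\begin{remark}[Comparison with the $\half$M5]
Take $H_S=0$ and 8 supercharges. The $\half$M5 embedding of \cite{FSS19} factors through this wide locus, with $n$ along the Ho\v{r}ava-Witten circle. The primitive \eqref{thick} becomes $\vol-\half e^n\wedge F\wedge\Hex$ with $F=\iota_n\Hex$. Up to the conventions for sign and orientation, this is \cite[Cor.~7.4]{FSS19}.

We do not extend the topological Yang-Mills term in the equivariant refinement of that corollary. It rests on the identity $\iota_n(F\wedge\widetilde F)=F\wedge F$ of \cite[Lemma~5.6]{FSS19}, where $\widetilde F=\Hex-e^n\wedge F$. But $\iota_nF=0$ and $\iota_n\widetilde F=0$, so the left hand side is zero. The corollary itself is unaffected.
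\end{remark}

\begin{theorem}[Two normal directions]\label{thm:two}
Let $s\neq0,-6$, let $S_0=\{\Gamma_*\psi=\psi\}$ be the M5-locus without flux, and let $W'=\mathrm{span}(\partial_0,\dots,\partial_7)$. Then $\Omega$ is not exact in $\CE(\Mh_{S_0,W'})$.
\end{theorem}
\begin{proof}
\emph{Step 1: a basis.} The involutions $g_r=\Gamma_{0,r,r+5}$, for $1\leq r\leq5$, commute with each other and with $\Gamma_*$, and their product is a scalar. Up to signs, they generate with $\Gamma_*$ a group of 32 monomials, all traceless except the identity. So $S_0$ has an orthonormal joint eigenbasis $\psi_m$, labelled by the 16 vectors $m\in\{\pm1\}^5$ with a prescribed product of entries. Only monomials in this group have nonzero expectation in $\psi_m$. By \eqref{components}, for $X=\psi_m\psi_m$,
\begin{equation}\label{eigen}
P=\partial_0,\qquad Z=\textstyle\sum_rm_r\,e^r\wedge e^{r+5},\qquad Y_{01627}=m_1m_2 .
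\end{equation}
The pairing $\overline\chi\psi$ vanishes on $S_0$. So by the last identity of \eqref{Fierz}, $\lambda_s(X)$ acts on $S_0$ as $\tfrac s3\big(5\,\Gamma(P)+\Gamma(Z)\big)$, for all $X\in\Sym^2S_0$. With $\Gamma_{r,r+5}=-\Gamma_0g_r$ this gives
\begin{equation}\label{lambda}
\lambda_s(\psi_{m'}\psi_{m'})\,\psi_m=c_{mm'}\,\Gamma_0\psi_m,\qquad c_{mm'}=\tfrac s3\,(5-m\cdot m').
\end{equation}
Note that $c_{mm'}=c_{m'm}\neq0$ for $m\neq m'$.

\emph{Step 2: contraction.} Let $S'$ be spanned by the eight $\psi_m$ with $m_3m_4=1$. Since $g_3g_4=-\Gamma_{3849}$, Lemma~\ref{lem:lift}\,(ii) lifts $\partial_1,\partial_6,\partial_2,\partial_7$ on $S'$. If $\Omega$ is exact, then so is $A=\iota_7\iota_2\iota_6\iota_1\Omega$ on $\Mh_{S',W'}$, and hence on $\Mh_{S'}$.

The triple contractions of $\Hex$ define a $\mathrm{Spin}(6,1)$-invariant 3-form on $\R^{6,1}$, so they vanish. A double contraction $\iota_b\iota_a\Hex$ is linear in $E$ and has differential $Z_{ab}(\psi\psi)$, so it equals $e_{ab}$ on $\Mh_{S'}$. Therefore
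$$
A=Y_{a1627}(\psi\psi)\,e^a-\half\big(Z(E)\wedge Z(\psi\psi)\big)_{1627}\qquad\text{on }\Mh_{S'} .
$$

\emph{Step 3: the obstruction.} As $A$ has weight 4, it has a primitive $B+\psi^TM\eta$, with $B$ quadratic in $E$ and $M$ a constant matrix. In the equation $A=d(B+\psi^TM\eta)$, replace both $E$ and $\psi\psi$ by $X=\sum_mx_m\psi_m\psi_m$, with commuting variables $x_m$. This kills $dB$. By \eqref{eigen} and \eqref{lambda} we obtain
$$
\sum_{m,m'}x_mx_{m'}\,(m_1m_2-m_1m_2')=\sum_{m,m'}x_mx_{m'}\,M_m\,c_{mm'},\qquad M_m=\pm\psi_m^TM\Gamma_0\psi_m .
$$
So for $m\neq m'$,
$$
(m_1-m_1')(m_2-m_2')=(M_m+M_{m'})\,c_{mm'} .
$$
There are four labels $m$ for each value of $m_1$, and any two of them satisfy $M_m+M_{m'}=0$. This forces all $M_m=0$. But the left hand side is nonzero for labels that differ in both $m_1$ and $m_2$, a contradiction.
\end{proof}

\section{Outlook}

We list what the results above leave open.

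\medskip
\noindent{\bf Other primitives.}
Theorems~\ref{thm:criterion} and~\ref{thm:classification} concern Lagrangians that depend on the extra fermion $\eta$ only through the flux, with coefficients valid for an abstract flux. They do not exclude primitives of other forms on other loci, and \eqref{thick} shows that such primitives occur on wide loci. We have not decided whether one normal direction can be added with all 16 supercharges when $s\neq-1$, nor whether Theorem~\ref{thm:two} holds at $s=-6$.

\medskip
\noindent{\bf Fewer supercharges.}
The criterion of Theorem~\ref{thm:criterion} holds in every dimension, and it is inherited by subspaces. It would be interesting to know from which dimension on every solution is contained in one of the loci of Theorem~\ref{thm:classification}.

\medskip
\noindent{\bf Curved super-exceptional geometry.}
Theorem~\ref{thm:moving} uses the restrictions $H_S$ and $K_S$ of $K_3$ and $K_6$ as auxiliary worldvolume fields, and the passage to the action still requires a polarization. A super-exceptional Cartan geometry whose vielbein produces these fields dynamically remains to be constructed.

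\end{document}
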